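\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[On minimal periods of brake orbits]{On minimal periods of brake orbits\\
of subquadratic potentials on $\mathbb{R}^2$ and $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We solve the prescribed minimal period problem for the equation $\ddot q + \nabla V(q) = 0$ with a subquadratic $C^2$ potential in the plane and in space, with no convexity, symmetry or non-degeneracy assumption. More precisely, if the critical values of $V$ do not accumulate at $\sup V$, then every sufficiently large number is the minimal period of a brake orbit. If there is only one equilibrium, this holds for every number larger than the shortest period of the linearized system, and this range is optimal. We also prove a similar statement for asymptotically quadratic potentials.
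\end{abstract}

\maketitle

\section{Introduction}

Consider Newton's equation
\begin{equation}\label{equation: Newton}
\ddot q + \nabla V (q) = 0
\end{equation}
for a potential $V \in C^2(\R^n)$. Given $T > 0$, variational methods produce $T$-periodic solutions under mild hypotheses on the growth of $V$. However, they usually cannot tell such a solution from the $k$-th iterate of a solution of period $T/k$. The question of whether $T$ can be realized as a \emph{minimal} period was raised by Rabinowitz \cite{Rab78} for superquadratic systems. For subquadratic systems, the classical answer is the following result of Clarke and Ekeland.

\begin{thm}[Convex Hamiltonians \cite{CE}]\label{theorem: CE}
Let $H: \R^{2n} \to [0, \infty)$ be a convex $C^1$ function with $H(0) = 0$. Assume that $H(z)/|z|^2$ tends to $0$ as $|z| \to \infty$ and to $\infty$ as $z \to 0$. Then every $T > 0$ is the minimal period of a periodic orbit of $H$.
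\end{thm}

The duality method behind Theorem \ref{theorem: CE} also applies to \eqref{equation: Newton} when $V$ is convex \cite[Chapter 3]{MW}, and it was used by Ekeland and Hofer \cite{EH} for strictly convex superquadratic Hamiltonians.

Without convexity, the main tool has been the growth of the Morse index under iteration. For superquadratic potentials, Long obtained in this way solutions of minimal period at least $T/(n+2)$ \cite{Long94}, and of minimal period $T$ or $T/3$ if $V$ is even \cite{Long93}. Duan and Wu \cite{DW} recently obtained minimal period exactly $T$ in the even case. See \cite{Liu, Zhang, Zhou} for reversible first order systems.

For subquadratic potentials, the existence of periodic solutions with large periods has long been known without convexity \cite{Rab80, FL}, but these results do not identify the minimal period. Prescribed minimal periods were obtained by Long \cite{Long95} under a symmetry assumption, and were studied by Zevin \cite{Zevin} for analytic Hamiltonians by continuation from the equilibria. To our knowledge, the problem has remained open for general subquadratic potentials for every $n \geq 2$. We solve it here for $n = 2$ and $n = 3$.

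Throughout the article $V$ is non-constant, and we set $h = \sup V \in \R \cup \{+\infty\}$. We call $V$ \emph{subquadratic} if
\begin{equation}\label{equation: subquadratic}
\frac{V(q)}{|q|^2} \to 0 \,, \qquad V(q) \to h \,, \qquad V(q) - \frac{1}{2} \, \langle q, \nabla V(q) \rangle \to h \qquad \text{as } |q| \to \infty \,.
\end{equation}
For $h = +\infty$ the last requirement is the non-quadraticity condition of Costa and Magalh\~aes \cite{CM}. It follows from the usual condition that $V \to \infty$ and $\langle q, \nabla V(q) \rangle \leq \mu V(q)$ for some $\mu < 2$ and all large $|q|$. The class \eqref{equation: subquadratic} also contains wells of finite depth, such as softened Newtonian potentials and non-positive potentials with compact support. It puts no restriction on the shape of $V$ in a bounded region, apart from the bound $V \leq h$.

A \emph{brake orbit} is a non-constant periodic solution of \eqref{equation: Newton} whose velocity vanishes at some time. For a symmetric positive semi-definite matrix $A$ with largest eigenvalue $\lambda$, we write $T(A) = 2\pi/\sqrt{\lambda} \in (0, +\infty]$. Our main result is the following.

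\begin{thm}[Subquadratic potentials]\label{theorem: main}
Let $V$ be a subquadratic $C^2$ potential on $\R^2$ or $\R^3$.
\begin{enumerate}
\item \label{main: large} If there is $M < h$ such that $V$ has no critical value in $(M, h)$, then every sufficiently large $T$ is the minimal period of a brake orbit.
\item \label{main: sharp} If $V$ has only one critical point $p_0$ in $\{V < h\}$, then every $T > T \big( V''(p_0) \big)$ is the minimal period of a brake orbit.
\end{enumerate}
\end{thm}

The range in (\ref{main: sharp}) cannot be enlarged. Indeed, for $V(q) = \sqrt{1 + |q|^2}$ we have $T(V''(0)) = 2\pi$, and a non-constant periodic solution $x$ satisfies
\[
\int |\ddot x|^2 = \int \langle V''(x) \dot x, \dot x \rangle < \int |\dot x|^2
\]
over a period. By Wirtinger's inequality, this period is larger than $2\pi$.

We call $V$ \emph{asymptotically quadratic} if $\nabla V(q) = A_{\infty} q + o(|q|)$ as $|q| \to \infty$, for a symmetric positive definite matrix $A_{\infty}$. In this case $h = +\infty$.

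\begin{thm}[Asymptotically quadratic potentials]\label{theorem: quadratic}
Let $V$ be an asymptotically quadratic $C^2$ potential on $\R^2$ or $\R^3$ with only one critical point $p_0$. Then every $T$ with
\[
T \big( V''(p_0) \big) < T < T(A_{\infty})
\]
is the minimal period of a brake orbit.
\end{thm}

We now describe the ingredients of the proofs. As in \cite{Long94}, we look for solutions that are even in time. Set $\tau = T/2$ and $E = H^1([0, \tau], \R^n)$, and consider the action functional
\[
\A: E \to \R \,, \qquad \A(q) = \int_0^{\tau} \Big( \frac{1}{2} \, |\dot q|^2 - V(q) \Big) \, dt \,.
\]
It is of class $C^2$, and it is invariant under the isometric involution $(\iota q)(t) = q(\tau - t)$. We write $E^{<c} = \{\A < c\}$ and $E^{\leq c} = \{\A \leq c\}$. Homology and cohomology always have rational coefficients.

A non-constant critical point of $\A$ extends to a brake orbit of minimal period $T/k$, for a positive integer $k$ that we call its \emph{multiplicity}. Recall that $\A$ satisfies the \emph{Cerami condition} at the level $c$ if every sequence $(q_l)$ with $\A(q_l) \to c$ and $(1 + \|q_l\|) \, \|\nabla \A(q_l)\| \to 0$ has a convergent subsequence. The central step is the following statement, which holds for every $n$ and every $C^2$ potential.

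\begin{prop}[Persistence]\label{proposition: persistence}
Assume that $\A$ satisfies the Cerami condition at the level $c$, and that every critical point at this level is non-constant and has multiplicity at least $2$. Let $j \in \{1, 2\}$, and let $z \in H_j(E^{<c})$ be a non-zero $\iota$-invariant class. Then the image of $z$ in $H_j(E^{< c + \epsilon})$ is non-zero for some $\epsilon > 0$.
\end{prop}

The critical points in this statement may be degenerate and need not be isolated. A critical point of multiplicity $k$ has Morse index at least $k$, which takes care of $k \geq 4$. Index estimates do not exclude $k = 2$ and $k = 3$. For $k = 2$ we show that $\iota$ acts by $-1$ on the relevant local cohomology, as happens for bad iterates of closed geodesics. For $k = 3$ the critical point is not fixed by $\iota$, and we need a non-local argument. We regard the orbit as a chain of three copies of one arc, and we shift the copies in time independently of one another. This extends the descending disc of the critical point to a large cube. Each face of the cube is symmetric under a reflection, so invariant cohomology classes vanish on its boundary.

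Suppose now that $V$ is subquadratic, or that $V$ is asymptotically quadratic and $T < T(A_{\infty})$. Let $c_T$ be the level at which a large sphere of constant paths becomes null-homologous (see Section \ref{section: proof}). This sphere has dimension $n - 1$ and is fixed by $\iota$, so Proposition \ref{proposition: persistence} leads to the following properties.

\begin{prop}\label{proposition: selector}
For $n \in \{2, 3\}$, the number $c_T$ satisfies:
\begin{enumerate}
\item \label{selector: lower} \emph{Lower bound:} $c_T > - \tau h$.
\item \label{selector: spectrality} \emph{Spectrality:} $c_T$ is the action of a critical point that is either constant or of multiplicity one.
\end{enumerate}
\end{prop}

The constant critical points are excluded by the next lemma. For $p, e \in \R^n$, let $q_{p,e} \in E$ be the path $q_{p,e}(t) = p + \cos(\pi t/\tau) \, e$.

\begin{lemma}[Upper bound]\label{lemma: upper bound}
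Let $M < h$. Assume that there is $e \in \R^n$ such that
\[
\frac{\pi^2 |e|^2}{4\tau} < \tau (h - M) \qquad \text{and} \qquad \A(q_{p,e}) < - \tau M \quad \text{for all } p \in \R^n \,.
\]
Then $c_T < - \tau M$.
\end{lemma}

\begin{rmk}
We make no claim for $n \geq 4$. For $n = 4$ one would need Proposition \ref{proposition: persistence} with $j = 3$. Our argument does not rule out that an invariant class of degree $3$ is killed by a critical point of multiplicity $2$ with two even and two odd negative directions.
\end{rmk}

Section \ref{section: Hessian} studies the Hessian of $\A$ at iterated brake orbits. Section \ref{section: chains} constructs the cube associated with an orbit of multiplicity three. Section \ref{section: sublevels} describes the sublevel sets near a critical point and proves Proposition \ref{proposition: persistence}. Section \ref{section: proof} contains the proofs of Proposition \ref{proposition: selector}, of Lemma \ref{lemma: upper bound} and of the two theorems.

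\section{The Hessian at iterated brake orbits}\label{section: Hessian}

The critical points of $\A$ are the solutions $x$ of \eqref{equation: Newton} on $[0, \tau]$ with $\dot x(0) = \dot x(\tau) = 0$. They are of class $C^3$, and they extend by reflection to even $T$-periodic solutions on $\R$.

Let $x$ be a non-constant critical point. By uniqueness of solutions, at every zero $t_0$ of $\dot x$ we have $\ddot x(t_0) \neq 0$ and $x(t_0 + t) = x(t_0 - t)$ for all $t$. The zero set of $\dot x$ is therefore discrete and symmetric about each of its points. Hence it equals $d\,\mathbb{Z}$, where $\tau = kd$ for a positive integer $k$. The number $2d$ is a period of $x$, and every period belongs to $d\,\mathbb{Z}$. The number $d$ is not a period, since otherwise $x$ would be symmetric about $d/2$. Thus the minimal period is $2d = T/k$, and $k$ is the multiplicity of $x$. Note that $\iota x = x$ if and only if $k$ is even.

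The Hessian of $\A$ at $x$ is the quadratic form
\[
Q(\xi) = \int_0^{\tau} \big( |\dot \xi|^2 - \langle V''(x) \, \xi, \xi \rangle \big) \, dt \,.
\]
The associated self-adjoint operator on $E$ is a compact perturbation of the identity. Let $E = E^- \oplus E^0 \oplus E^+$ be the splitting into its negative, null and positive spaces. The first two are finite dimensional, and $Q$ is uniformly positive on $E^+$. The elements of $E^0$ are the $C^2$ solutions of
\begin{equation}\label{equation: Jacobi}
\ddot \xi + V''(x) \, \xi = 0
\end{equation}
with $\dot \xi(0) = \dot \xi(\tau) = 0$.

\begin{lemma}\label{lemma: linear algebra}
Let $P \subset E$ be a subspace with $Q|_P \leq 0$ and $P \cap E^0 = \{0\}$. Then the orthogonal projection $P \to E^-$ is injective.
\end{lemma}

\begin{proof}
A vector in the kernel lies in $E^0 \oplus E^+$ and satisfies $Q \leq 0$. It therefore lies in $E^0$.
\end{proof}

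Following an idea of Long \cite{Long93, Long94}, we test $Q$ on pieces of the velocity. For $i = 1, \dots, k$, let $\xi_i \in E$ be equal to $\dot x$ on $[(i-1)d, id]$ and to zero elsewhere.

\begin{lemma}[Index]\label{lemma: index}
The projections of $\xi_1, \dots, \xi_k$ to $E^-$ are linearly independent. In particular, $\dim E^- \geq k$.
\end{lemma}

\begin{proof}
The function $\dot x$ solves \eqref{equation: Jacobi} and vanishes on $d\,\mathbb{Z}$, so integration by parts gives $Q(\xi_i) = 0$. The supports of the $\xi_i$ have disjoint interiors, so $Q$ vanishes on their span $P$, which has dimension $k$. An element $\xi$ of $P \cap E^0$ solves \eqref{equation: Jacobi} with $\xi(0) = \dot \xi(0) = 0$, hence is zero. Now apply Lemma \ref{lemma: linear algebra}.
\end{proof}

We call $\xi \in E$ \emph{even} if $\iota \xi = \xi$ and \emph{odd} if $\iota \xi = - \xi$. If $\iota x = x$ then $\iota$ commutes with the Hessian operator, so each eigenspace splits into an even and an odd part.

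\begin{lemma}[Double orbits]\label{lemma: double}
If $k = 2$ then one of the following holds:
\begin{enumerate}
\item \label{double: one} $\dim E^-_{\od} = 1$ and $E^0_{\od} = \{0\}$;
\item \label{double: two} $\dim E^-_{\od} \geq 1$ and $\dim E^-_{\ev} \geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\dot x = \xi_1 + \xi_2$ is odd, so $\dim E^-_{\od} \geq 1$ by Lemma \ref{lemma: index}.

An odd vector $\eta$ vanishes at $d$. Let $\eta^{\flat}$ be the even vector that agrees with $\eta$ on $[0, d]$. Then $Q(\eta^{\flat}) = Q(\eta)$. If $\eta^{\flat} \in E^0$, then $\eta^{\flat}$ is of class $C^2$ and symmetric about $d$. Both $\eta^{\flat}$ and its derivative then vanish at $d$, and so $\eta = 0$. Applying Lemma \ref{lemma: linear algebra} to the image of $E^-_{\od} \oplus E^0_{\od}$ under $\eta \mapsto \eta^{\flat}$, we obtain
\[
\dim E^-_{\ev} \geq \dim E^-_{\od} + \dim E^0_{\od} \,.
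\]
If (\ref{double: one}) fails, the right hand side is at least $2$.
\end{proof}

\section{Chains of shifted copies of a brake orbit}\label{section: chains}

In this section $x$ is a critical point of multiplicity $3$, so that $\tau = 3d$. We set $c = \A(x)$.

Let $r(t) = \min \{ \max \{t, 0\}, d \}$. For $s \in \R$, consider the rising and the falling ramp that start at time $s$:
\[
a_s(t) = r(t - s) \,, \qquad b_s(t) = d - r(t - s) \,, \qquad t \in [0, 3d] \,.
\]
They satisfy
\begin{equation}\label{equation: ramps}
a_{-d} = b_{3d} = d \,, \qquad a_{3d} = b_{-d} = 0 \,, \qquad a_s(3d - t) = b_{2d - s}(t) \,.
\end{equation}
For $s = (s_1, s_2, s_3)$ in the cube $C = [-d, 3d]^3$, define
\[
\sigma_s = \max \big\{ \min \{a_{s_1}, b_{s_2}\} \,,\, a_{s_3} \big\} \,, \qquad \Phi(s) = x \circ \sigma_s \,.
\]
Translations, maxima, minima and composition with the $C^3$ map $x$ are continuous operations in $H^1$, so $\Phi: C \to E$ is continuous. The point $s^{\ast} = (0, d, 2d)$ lies in the interior of $C$, and $\Phi(s^{\ast}) = x$.

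\begin{lemma}\label{lemma: action of chains}
For every $s \in C \smallsetminus \{s^{\ast}\}$ we have $\A(\Phi(s)) < c$.
\end{lemma}

\begin{proof}
Let $H = \frac{1}{2} |\dot x|^2 + V(x)$ be the energy of $x$. The function $\sigma_s$ is piecewise affine. On each piece it either has slope $\pm 1$, or is constant with value $0$ or $d$. Since $\dot x(0) = \dot x(d) = 0$, in both cases the integrand of $\A(\Phi(s))$ equals $|\dot x(\sigma_s)|^2 \, |\dot \sigma_s| - H$. Hence
\[
\A(\Phi(s)) = \int_0^d |\dot x(u)|^2 \, \nu_s(u) \, du - \tau H \,, \qquad \nu_s(u) = \# \, \sigma_s^{-1}(u) \,.
\]
For $0 < u < d$, the three ramps take the value $u$ only at the times
\[
t_1 = s_1 + u \,, \qquad t_2 = s_2 + d - u \,, \qquad t_3 = s_3 + u
\]
respectively. Thus $\nu_s(u) \leq 3 = \nu_{s^{\ast}}(u)$, and so $\A(\Phi(s)) \leq c$.

Suppose that equality holds. Since $\dot x \neq 0$ on $(0, d)$, for almost every $u$ the times $t_1, t_2, t_3$ are distinct, lie in $[0, 3d]$, and satisfy $\sigma_s(t_i) = u$. As $a_{s_3}(t_1) \neq u$, the equality $\sigma_s(t_1) = u$ forces $b_{s_2}(t_1) \geq u$, that is, $t_1 \leq t_2$. The equality $\sigma_s(t_2) = u$ forces $a_{s_3}(t_2) \leq u$, that is, $t_2 \leq t_3$. Therefore
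\[
0 \leq s_1 + u \leq s_2 + d - u \leq s_3 + u \leq 3d \,.
\]
Letting $u$ tend to $0$ and to $d$, we get $s_1 \geq 0$, $s_2 \geq s_1 + d$, $s_3 \geq s_2 + d$ and $s_3 \leq 2d$. Hence $s = s^{\ast}$.
\end{proof}

\begin{lemma}\label{lemma: expansion}
As $\delta = (\delta_1, \delta_2, \delta_3) \to 0$ we have, in the norm of $E$,
\[
\Phi(s^{\ast} + \delta) = x - \delta_1 \xi_1 - \delta_2 \xi_2 - \delta_3 \xi_3 + O(|\delta|^{3/2}) \,.
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of times at distance at most $|\delta|$ from $\{0, d, 2d, 3d\}$. On $[(i-1)d, id] \smallsetminus J$ we have $\Phi(s^{\ast} + \delta)(t) = x(t - \delta_i)$. Since $x$ is of class $C^3$, the remainder and its derivative are $O(|\delta|^2)$ there.

On each component of $J$, both $\sigma_{s^{\ast} + \delta}$ and $\sigma_{s^{\ast}}$ stay within $2|\delta|$ of the same endpoint of $[0, d]$. Since $\dot x$ vanishes at the endpoints, the remainder and its derivative are $O(|\delta|)$ on $J$. The measure of $J$ is $O(|\delta|)$, and the estimate follows.
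\end{proof}

\begin{prop}\label{proposition: cube}
Every $\iota$-invariant class in $H^2(E^{<c})$ vanishes on $\Phi_{\ast} [\partial C]$.
\end{prop}

\begin{proof}
We claim that every face $F$ of $C$ has a reflection $R_F$ such that $\Phi \circ R_F$ equals $\Phi$ or $\iota \circ \Phi$ on $F$. By \eqref{equation: ramps}, such reflections are given by the following table.
\[
\begin{array}{l|l|l|c}
\text{face} & \sigma_s & R_F & \Phi \circ R_F \\ \hline
s_1 = -d & \max \{b_{s_2}, a_{s_3}\} & (s_2, s_3) \mapsto (2d - s_3, 2d - s_2) & \iota \circ \Phi \\
s_3 = 3d & \min \{a_{s_1}, b_{s_2}\} & (s_1, s_2) \mapsto (2d - s_2, 2d - s_1) & \iota \circ \Phi \\
s_1 = 3d & a_{s_3} & (s_2, s_3) \mapsto (2d - s_2, s_3) & \Phi \\
s_2 = -d & a_{s_3} & (s_1, s_3) \mapsto (2d - s_1, s_3) & \Phi \\
s_2 = 3d & \max \{a_{s_1}, a_{s_3}\} & (s_1, s_3) \mapsto (s_3, s_1) & \Phi \\
s_3 = -d & d & (s_1, s_2) \mapsto (s_2, s_1) & \Phi
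\end{array}
\]
Represent $[\partial C]$ by the singular cycle $\sum_F \beta_F$, where $\beta_F$ is the signed sum of the eight triangles of the barycentric subdivision of $F$. The vertices of each triangle are taken in the order corner, midpoint of an edge, centre. The reflection $R_F$ permutes these singular simplices and reverses the orientation of $F$, so $(R_F)_{\#} \beta_F = - \beta_F$. It follows that
\[
(1 + \iota_{\#}) \, \Phi_{\#} \beta_F = 0
\]
for each of the six faces. Hence $\Phi_{\ast}[\partial C]$ is anti-invariant, and it pairs to zero with every invariant class.
\end{proof}

\section{Sublevel sets}\label{section: sublevels}

We first describe $E^{<c}$ near a single point of the level $c$. We then assemble this information by a sheaf-theoretic argument, which requires no assumption on the structure of the critical set.

We use the following elementary form of the Gromoll--Meyer reduction \cite{GM}. Let $x$ be a critical point with $\A(x) = c$. Let $W \subset E^-$ be spanned by $m \geq 1$ linearly independent eigenvectors of the Hessian operator, and let $Y = W^{\perp}$. If $\iota x = x$ we take each of these eigenvectors to be even or odd, so that all the constructions below are equivariant.

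By the implicit function theorem, there is a unique germ of $C^1$ map $\theta: (Y, 0) \to (W, 0)$ such that $d\A$ vanishes on $W$ at the points $x + y + \theta(y)$. Since $Y$ and $W$ are $Q$-orthogonal, $d\theta(0) = 0$. We use the coordinates
\begin{equation}\label{equation: coordinates}
(y, v) \mapsto x + y + \theta(y) + v \,, \qquad y \in Y \,, \; v \in W \,.
\end{equation}
Let $B_W \subset W$ be the open ball of a small radius $2\rho$, and let $B_Y \subset Y$ be an open ball about $0$ whose radius is small in terms of $\rho$. On $U = B_Y \times B_W$ the function $\A$ is then strictly concave in $v$ with maximum at $v = 0$, and $\A < c$ on $B_Y \times \{\|v\| = \rho\}$. These sets $U$ form a neighbourhood basis at $x$. Put
\[
U^- = U \cap E^{<c} \,, \qquad U^{\ast} = U^- \cap \{v \neq 0\} \,, \qquad g(y) = \A \big( x + y + \theta(y) \big) \,, \qquad Y^- = B_Y \cap \{g < c\} \,.
\]

\begin{lemma}\label{lemma: local model}
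The map $(y, v) \mapsto v/\|v\|$ is a homotopy equivalence from $U^{\ast}$ to the unit sphere $S(W)$, and
\[
H^i(U^-, U^{\ast}) \cong H^{i - m}(Y^-) \otimes H^m(B_W, B_W \smallsetminus \{0\}) \,.
\]
In particular, the restriction $H^i(U^-) \to H^i(U^{\ast}) \cong H^i(S(W))$ is injective for $i < m$.
\end{lemma}

\begin{proof}
The function $\A$ decreases along the rays in the variable $v$. Hence the radial segment from a point of $U^{\ast}$ to $\{\|v\| = \rho\}$ stays in $U^{\ast}$, which proves the first statement. The open sets $U^{\ast}$ and $Y^- \times B_W$ cover $U^-$, and they intersect in $Y^- \times (B_W \smallsetminus \{0\})$. The second statement follows by excision and the K\"unneth formula.
\end{proof}

Let $\pi: E \to E/\iota$ be the quotient map. From now on cohomology means sheaf cohomology, which agrees with singular cohomology on open subsets of $E$. For an invariant subset $Z \subset E$, the pullback
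\begin{equation}\label{equation: transfer}
\pi^{\ast}: H^{\ast}(\pi(Z)) \to H^{\ast}(Z)^{\iota}
\end{equation}
is an isomorphism \cite[\S II.19]{Bredon}.

\begin{prop}\label{proposition: local}
Let $x$ be a point with $\A(x) = c$ that is either regular, or a non-constant critical point of multiplicity $k \geq 2$. Then $x$ has a basis of open neighbourhoods $U$ such that, with $U^- = U \cap E^{<c}$:
\begin{enumerate}
\item \label{local: low} $H^0(\pi(U^-)) = \Q$ and $H^1(\pi(U^-)) = 0$;
\item \label{local: two} the restriction $H^2(\pi(E^{<c})) \to H^2(\pi(U^-))$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
If $\iota x = x$ we take $U$ invariant, and then $H^{\ast}(\pi(U^-)) = H^{\ast}(U^-)^{\iota}$. Otherwise we take $U$ disjoint from $\iota U$, and then $\pi(U^-)$ is homeomorphic to $U^-$. By Lemmas \ref{lemma: index} and \ref{lemma: double}, the following five cases cover all possibilities.

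\smallskip
\emph{Case 1: $x$ is regular.} Let $w = \nabla \A(x)$, which is even if $\iota x = x$. Take
\[
U = \{\, x + y + tw \;|\; y \perp w \,,\; \|y\| < \rho' \,,\; |t| < 2\rho \,\} \,,
\]
with $\rho$ small and $\rho'$ small in terms of $\rho$. On $U$ the function $\A$ increases with $t$, and $\A < c$ where $t = - \rho$. Hence $U^-$ is contractible.

\smallskip
\emph{Case 2: $\dim E^- \geq 4$.} Lemma \ref{lemma: local model} with $m = 4$ shows that $U^-$ is non-empty and connected, and that $H^1(U^-) = H^2(U^-) = 0$.

\smallskip
\emph{Case 3: $k = 2$ and Lemma \ref{lemma: double} (\ref{double: two}) holds.} Let $W$ be spanned by one odd and two even eigenvectors. Lemma \ref{lemma: local model} gives (\ref{local: low}), and it embeds $H^2(U^-)$ equivariantly into $H^2(S(W))$. The involution acts on $S(W)$ as a reflection, so $H^2(U^-)^{\iota} = 0$.

\smallskip
\emph{Case 4: $k = 2$ and Lemma \ref{lemma: double} (\ref{double: one}) holds.} Take $W = E^-_{\od}$, so that $m = 1$ and $Y = E_{\ev} \oplus E^+_{\od}$. Since $dg(y) = d\A(x + y + \theta(y))|_Y$, the function $g$ is of class $C^2$, and its Hessian at $0$ is $Q|_Y$. If $B_Y$ is small, $g$ is therefore convex in the odd component of $y$. It is also invariant under a change of sign of this component. Thus shrinking the odd component linearly to zero does not increase $g$, and $Y^-$ deformation retracts onto its fixed point set.

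It follows that $\iota$ acts trivially on $H^{\ast}(Y^-)$. On $H^1(B_W, B_W \smallsetminus \{0\})$ it acts by $-1$. By Lemma \ref{lemma: local model} we get $H^{\ast}(U^-, U^{\ast})^{\iota} = 0$, and so $H^{\ast}(U^-)^{\iota} \cong H^{\ast}(S(W))^{\iota}$. This is the cohomology of a point, because $\iota$ exchanges the two points of $S(W)$.

\smallskip
\emph{Case 5: $k = 3$ and $\dim E^- = 3$.} Take $W = E^-$. Lemma \ref{lemma: local model} gives (\ref{local: low}). It also reduces (\ref{local: two}) to showing that every invariant class $u \in H^2(E^{<c})$ vanishes on a generator of $H_2(U^{\ast})$.

By Lemma \ref{lemma: expansion}, and since $d\theta(0) = 0$, the coordinate $v$ of $\Phi(s^{\ast} + \delta)$ in \eqref{equation: coordinates} is $- L\delta + o(|\delta|)$, where $L\delta$ is the projection of $\sum_i \delta_i \xi_i$ to $E^-$. By Lemma \ref{lemma: index}, $L: \R^3 \to E^-$ is an isomorphism. Together with Lemma \ref{lemma: action of chains}, this shows that $\Phi$ maps a small sphere about $s^{\ast}$ into $U^{\ast}$, and that its image generates $H_2(U^{\ast})$. This sphere is homologous to $\partial C$ in $C \smallsetminus \{s^{\ast}\}$, which $\Phi$ maps into $E^{<c}$. Hence $u$ vanishes on the generator by Proposition \ref{proposition: cube}.
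\end{proof}

We also need a standard deformation lemma. We include its short proof.

\begin{lemma}\label{lemma: deformation}
Assume that $\A$ satisfies the Cerami condition at the level $c$, and let $\Omega$ be an open set containing $E^{\leq c}$. Then there are $\epsilon > 0$, $t_0 > 0$ and a flow $\{\psi_t\}$ on $E$, along which $\A$ does not increase, such that $\psi_{t_0}(E^{< c + \epsilon}) \subset \Omega$.
\end{lemma}

\begin{proof}
Set $G(q) = (1 + \|q\|) \, \|\nabla \A(q)\|$. The vector field
\[
X = - \frac{(1 + \|q\|)^2}{1 + G} \, \nabla \A
\]
is locally Lipschitz, has norm at most $1 + \|q\|$, and satisfies $d\A(X) = - G^2/(1 + G)$. Let $\{\psi_t\}$ be its flow, which is complete.

The critical set at the level $c$ is compact, possibly empty. Denote by $N_{\delta}$ its $\delta$-neighbourhood, and choose $\delta > 0$ with $N_{2\delta} \subset \Omega$. Choose $t_0 > 0$ such that trajectories starting in $N_{\delta}$ stay in $N_{2\delta}$ up to time $t_0$. By the Cerami condition there are $\epsilon_0, \beta > 0$ such that $d\A(X) \leq - \beta$ on $\{c \leq \A \leq c + \epsilon_0\} \smallsetminus N_{\delta}$. Let $0 < \epsilon < \min \{\epsilon_0, \beta t_0\}$. A trajectory starting in $E^{< c + \epsilon}$ meets $E^{\leq c}$ or $N_{\delta}$ by the time $t_0$. In both cases it lies in $\Omega$ at time $t_0$.
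\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: persistence}]
Choose $u \in H^j(E^{<c})$ with $\langle u, z \rangle \neq 0$. Since $z$ is invariant, after averaging we may assume that $u$ is invariant. By \eqref{equation: transfer}, $u$ is the pullback of a class $\bar u \in H^j(\pi(E^{<c}))$.

Consider the open inclusion $\kappa: \pi(E^{<c}) \to \pi(E^{\leq c})$ and its Leray spectral sequence \cite[\S IV.6]{Bredon}
\[
H^a \big( \pi(E^{\leq c}) ; R^b \kappa_{\ast} \Q \big) \Longrightarrow H^{a + b} \big( \pi(E^{<c}) \big) \,.
\]
Over $\pi(E^{<c})$, the sheaf $R^b \kappa_{\ast} \Q$ is $\Q$ for $b = 0$ and zero for $b > 0$. At a point $\pi(x)$ with $\A(x) = c$, its stalk is the direct limit of the groups $H^b(\pi(U^-))$. By Proposition \ref{proposition: local} (\ref{local: low}) we thus have $\kappa_{\ast} \Q = \Q$ and $R^1 \kappa_{\ast} \Q = 0$. Hence $\kappa^{\ast}$ is an isomorphism in degree $1$, and in degree $2$ the sequence
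\[
H^2 \big( \pi(E^{\leq c}) \big) \longrightarrow H^2 \big( \pi(E^{<c}) \big) \longrightarrow H^0 \big( \pi(E^{\leq c}) ; R^2 \kappa_{\ast} \Q \big)
\]
is exact. The second arrow sends a class to its germs, so it is zero by Proposition \ref{proposition: local} (\ref{local: two}). For both values of $j$, the class $\bar u$ therefore extends to $\pi(E^{\leq c})$, and so $u$ extends to $E^{\leq c}$.

The cohomology of a closed subset of a metric space is the direct limit of the cohomology of its open neighbourhoods \cite[\S II.10]{Bredon}. Hence $u$ extends to an open set $\Omega \supset E^{\leq c}$. Since $\langle u, z \rangle \neq 0$, the class $z$ is non-zero in $H_j(\Omega)$.

Apply Lemma \ref{lemma: deformation} to $\Omega$, and let $\zeta$ be a cycle in $E^{<c}$ representing $z$. If $\zeta$ were a boundary in $E^{< c + \epsilon}$, then $\psi_{t_0}(\zeta)$ would be a boundary in $\Omega$. But $\psi_{t_0}(\zeta)$ is homologous to $\zeta$ in $E^{<c} \subset \Omega$, a contradiction.
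\end{proof}

\section{Proof of Theorems \ref{theorem: main} and \ref{theorem: quadratic}}\label{section: proof}

In this section $n \in \{2, 3\}$. We assume either that $V$ is subquadratic, or that $V$ is asymptotically quadratic and $T < T(A_{\infty})$. In the second case the eigenvalues of $A_{\infty}$ lie in $(0, \pi^2/\tau^2)$. In both cases $V$ tends to $h$ at infinity, so it attains its minimum at some point $p_0$, and $V(p_0) < h$. Let $b$ be the infimum of $\A$ over the paths with mean value $p_0$.

\begin{lemma}\label{lemma: compactness}
We have $b > - \tau h$, and $\A$ satisfies the Cerami condition at every level $c > - \tau h$.
\end{lemma}

\begin{proof}
There are constants $\alpha < \pi^2/\tau^2$ and $K$ such that $V(q) \leq \frac{\alpha}{2} |q - p_0|^2 + K$. On paths with mean value $p_0$ we have $\int |\dot q|^2 \geq (\pi^2/\tau^2) \int |q - p_0|^2$. So $\A$ is coercive on this affine subspace. Being weakly lower semicontinuous, it attains the value $b$ at some path. Either this path has positive kinetic energy, or it is the constant $p_0$, where $V < h$. In both cases $b > - \tau h$.

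Let $(q_l)$ be a Cerami sequence at a level $c > - \tau h$. Since $\nabla \A$ is a compact perturbation of the identity, it suffices to show that $(q_l)$ is bounded. Suppose that $\|q_l\| \to \infty$ along a subsequence, and set $w_l = q_l/\|q_l\|$.

If $V$ is subquadratic, dividing $\A(q_l)$ by $\|q_l\|^2$ shows that $\dot w_l \to 0$ in $L^2$. A subsequence of $(w_l)$ thus converges uniformly to a non-zero constant, and along it $\min_t |q_l(t)| \to \infty$. By \eqref{equation: subquadratic},
\[
c = \lim_{l} \Big( \A(q_l) - \frac{1}{2} \, d\A(q_l) \, q_l \Big) = - \lim_{l} \int_0^{\tau} \Big( V(q_l) - \frac{1}{2} \, \langle q_l, \nabla V(q_l) \rangle \Big) \, dt = - \tau h \,,
\]
a contradiction.

If $V$ is asymptotically quadratic, let $L_{\infty}$ be the operator on $E$ associated with the form $\int ( |\dot \xi|^2 - \langle A_{\infty} \xi, \xi \rangle )$. Dividing $\nabla \A(q_l)$ by $\|q_l\|$ gives $L_{\infty} w_l \to 0$. No eigenvalue of $A_{\infty}$ has the form $\pi^2 i^2/\tau^2$ with $i \in \mathbb{Z}$, so $L_{\infty}$ is invertible. This contradicts $\|w_l\| = 1$.
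\end{proof}

Let $S_R \subset E$ be the sphere of constant paths of radius $R$. Since $V \to h$ and $b > - \tau h$, for all large $R$ the spheres $S_R$ lie in $E^{<b}$ and define the same $\iota$-invariant class $z \in H_{n-1}(E^{<b})$. Taking the mean value maps $E^{<b}$ to $\R^n \smallsetminus \{p_0\}$, so $z \neq 0$. We define
\[
c_T = \sup \big\{\, a \geq b \;\big|\; z \text{ has non-zero image in } H_{n-1}(E^{<a}) \,\big\} \,.
\]
This number is finite, because $S_R$ bounds a ball of constant paths.

\begin{proof}[Proof of Proposition \ref{proposition: selector}]
By Lemma \ref{lemma: compactness} we have $c_T \geq b > - \tau h$, and the Cerami condition holds at the level $c_T$. Singular chains have compact support, so $z$ is still non-zero in $H_{n-1}(E^{<c_T})$. It vanishes in $H_{n-1}(E^{< c_T + \epsilon})$ for every $\epsilon > 0$. Since $n - 1 \in \{1, 2\}$, Proposition \ref{proposition: persistence} shows that some critical point at the level $c_T$ is constant or has multiplicity one.
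\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma: upper bound}]
The sphere $S_R$ bounds the union of the cylinder $\{\, q_{p, \lambda e} \;|\; |p| = R \,,\; 0 \leq \lambda \leq 1 \,\}$ and the disc $\{\, q_{p,e} \;|\; |p| \leq R \,\}$. The disc lies in $E^{< - \tau M}$ by assumption. On the cylinder,
\[
\A \leq \frac{\pi^2 |e|^2}{4\tau} - \tau \inf_{|q| \geq R - |e|} V(q) \,,
\]
which is less than $- \tau M$ for large $R$. By compactness the whole chain lies in $E^{<a}$ for some $a < - \tau M$. Since $z \neq 0$ in $H_{n-1}(E^{<b})$, we have $a > b$. Hence $c_T \leq a$.
\end{proof}

We can now prove the theorems. In the situation of Theorem \ref{theorem: main} (\ref{main: large}), let $M$ be as in the statement. In the situations of Theorem \ref{theorem: main} (\ref{main: sharp}) and Theorem \ref{theorem: quadratic}, let $M = V(p_0)$. In all cases, the action of a constant critical point is either $- \tau h$ or at least $- \tau M$.

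It is enough to find a vector $e$ as in Lemma \ref{lemma: upper bound}. Indeed, we then have $- \tau h < c_T < - \tau M$. The critical point given by Proposition \ref{proposition: selector} (\ref{selector: spectrality}) is thus non-constant, and it extends to a brake orbit of minimal period $T$.

Consider first Theorem \ref{theorem: main} (\ref{main: large}). Fix $M < M' < M'' < h$, and $\rho > 0$ such that $V(q) \geq M''$ for $|q| \geq \rho$. If $|q_{p,e}(t)| \leq \rho$, then $\cos(\pi t/\tau)$ lies in an interval of length $2\rho/|e|$ determined by $p$ and $e$. The proportion of such times in $[0, \tau]$ tends to zero as $|e| \to \infty$, uniformly in $p$ and $\tau$. Since $V$ is bounded below, we can fix $e$, independently of $\tau$, so that the mean value of $V \circ q_{p,e}$ is at least $M'$ for all $p$. Then
\[
\A(q_{p,e}) \leq \frac{\pi^2 |e|^2}{4\tau} - \tau M' \,.
\]
Both conditions of Lemma \ref{lemma: upper bound} hold as soon as $T > \pi |e|/\sqrt{M' - M}$.

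Consider finally Theorem \ref{theorem: main} (\ref{main: sharp}) and Theorem \ref{theorem: quadratic}. Since $T > T(V''(p_0))$, there are a unit vector $e_0$ and numbers $\lambda > \pi^2/\tau^2$ and $\delta > 0$ such that
\[
\langle V''(q) \, e_0, e_0 \rangle \geq \lambda \qquad \text{for } |q - p_0| \leq 2\delta \,.
\]
Let $e = \epsilon e_0$ with $0 < \epsilon \leq \delta/2$. For $|p - p_0| \leq \delta$ we apply Taylor's formula at $p$. The linear term integrates to zero, so
\[
\A(q_{p,e}) \leq - \tau V(p) + \frac{\tau \epsilon^2}{4} \Big( \frac{\pi^2}{\tau^2} - \lambda \Big) < - \tau M \,.
\]
The point $p_0$ is the only minimum point of $V$, and $V \to h > M$ at infinity. Hence there is $\gamma > 0$ such that $V(q) \geq M + \gamma$ for $|q - p_0| \geq \delta/2$. For $|p - p_0| \geq \delta$ this gives
\[
\A(q_{p,e}) \leq \frac{\pi^2 \epsilon^2}{4\tau} - \tau (M + \gamma) \,.
\]
Both conditions of Lemma \ref{lemma: upper bound} therefore hold for small $\epsilon$. This completes the proof of Theorems \ref{theorem: main} and \ref{theorem: quadratic}.

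\end{document}
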